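\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,stmaryrd,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dens}[1]{\mathsf{#1}}
\newcommand{\Kv}{{\mathrm{K}^v}}
\newcommand{\Kp}{{\mathrm{K}^p}}
\newcommand{\Kc}{{\mathrm{K}^{\mathsf{c}}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ent}{\mathtt{h}}
\DeclareMathOperator{\batta}{\mathfrak{B}}
\DeclareMathOperator{\perr}{\mathfrak{E}}

\begin{document}
\title{A Short Proof of the Threshold Theorem for Saturated Belief
Propagation Decoding of Low-Density Parity-Check Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kudekar, Richardson and Iyengar proved that, for low-density
parity-check ensembles with minimum variable node degree at least three,
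a channel below the belief propagation threshold remains decodable when
the messages are saturated at a large finite level. Channel values of
unbounded magnitude must be saturated as well.

We give a short proof of this theorem. It follows a single number, the
amount by which the Bhattacharyya parameter exceeds the smallest value
that saturation allows. Two pointwise inequalities, one for each node
type, show that this number contracts once it is small. The proof covers
bounded and unbounded channels together, admits irregular check degrees,
and also gives the speed of convergence.
\end{abstract}

\section{Introduction}
A belief propagation (BP) decoder for a binary low-density parity-check
(LDPC) code exchanges log-likelihood ratios (LLRs), and below the
threshold these grow without bound. An implementation has a finite range
and saturates them at some magnitude $\K$. The message densities of this
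saturated decoder (SatBP) are not symmetric, so much of the standard
theory no longer applies. It is natural to ask whether a fixed finite
$\K$ still lets the error probability tend to zero.

Kudekar, Richardson and Iyengar \cite[Theorem~21]{KRI14} showed that it
does, if the channel is below the BP threshold, all variable nodes have
degree at least three, and $\K$ is large. The channel values must either
be bounded, which is the standing assumption of
\cite[Section~V-C]{KRI14}, or be saturated at a somewhat lower level, as
in \cite[Section~VII]{KRI14}.

In this paper we prove both versions by one short argument. The
Bhattacharyya parameter of a saturated density is at least $e^{-\K/2}$,
so it may seem unable to certify a vanishing error probability. However,
it equals $e^{-\K/2}$ only when every message equals $+\K$. We therefore
subtract $e^{-\K/2}$ and follow the excess. We will see that the excess
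obeys a scalar recursive bound with a stable fixed point at zero. By
continuity, SatBP follows BP for long enough to come within reach of
that fixed point.

\subsection{Related Work}
The theorem was announced in \cite{KRI14a} and proved in \cite{KRI14},
and we know of no other proof. There, an auxiliary decoder with random
sign flips restores symmetry. It is compared with BP in the Wasserstein
metric, and then with SatBP by conditioning on the absence of flips. A
``near stability'' bound next brings the Bhattacharyya parameter down to
$3e^{-\K/2}$. Finally, each density is split into its saturated atoms
and a remainder, and an enumeration of the input types at the nodes
gives a two-dimensional contraction.

From \cite{KRI14} we keep the plan of following BP for finitely many
iterations and then proving stability. The form of the condition on the
channel support also comes from there, and our
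Lemma~\ref{lem:var} can be read as a sharpening of the near stability
bound. The sharper bound makes the splitting and the enumeration
unnecessary. We also dispense with the auxiliary decoder and the
Wasserstein metric. No result of \cite{KRI14a,KRI14} is used in our
proofs.

The role of the Bhattacharyya parameter in the stability of BP is
classical \cite{RSU01,RiU08}. Bhattad, Rathi and Urbanke \cite{BRU07}
applied it to the non-symmetric densities of the unsaturated min-sum
decoder, and our recursion is a shifted form of theirs. Korada and
Urbanke \cite{KoU08} kept the range of the channel values below that of
the messages in order to apply expansion arguments. The influence of
degree three nodes on the stability of coarsely quantized decoders is
studied in \cite{LPK10,BY20}. For the effect of saturation on error
floors see \cite{ScZ10,ZhS12}.

Sections~\ref{sec:BP} and~\ref{sec:Sat} define the two decoders.
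Section~\ref{sec:finite} compares them over finitely many iterations,
and Section~\ref{sec:stab} proves stability and the theorem.
Sections~\ref{sec:speed} and~\ref{sec:family} draw consequences for the
speed of convergence and for channel families.

\section{BP Decoding, Density Evolution and Message Weights}
\label{sec:BP}
We use the standard setting of \cite{RiU01,RiU08}. The all-zero codeword
is sent over a binary-input memoryless symmetric (BMS) channel. The
channel LLR $L$ takes values in $(-\infty,+\infty]$ and has distribution
$\dens{c}$. As is customary, we call distributions of LLRs densities
even if they have atoms.

The ensemble is given by the edge-perspective degree polynomials
$\lambda(x)=\sum_i\lambda_ix^{i-1}$ and $\rho(x)=\sum_i\rho_ix^{i-1}$,
with all degrees at least two. We write $d_l$ for the \emph{smallest}
variable node degree and $d_r$ for the \emph{largest} check node degree.

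\subsection{Weights and Functionals of Densities}
\begin{definition}[Weight]
The \emph{weight} of an LLR $x\in(-\infty,+\infty]$ is
$e^{-x/2}\in[0,\infty)$.
\end{definition}

Let $X$ have density $\dens{a}$ and weight $W$. The Bhattacharyya
parameter and the error probability are
\[
\batta(\dens{a})=\E W,\qquad
\perr(\dens{a})=\prob\{X<0\}+\tfrac12\prob\{X=0\}.
\]
The density is \emph{symmetric} if $\dens{a}(-x)=e^{-x}\dens{a}(x)$.
Channel densities and BP message densities are symmetric
\cite[Chapter~4]{RiU08}. For a symmetric density the substitution
$x\mapsto-x$ gives $\E W^2\le1$ and $\E[W;X>0]=\E[W;X<0]$. Hence, by
the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:BE}
\batta(\dens{a})\le2\,\E[W;X\le0]\le2\sqrt{2\perr(\dens{a})}.
\end{equation}

\subsection{BP Decoder and Density Evolution}
Under BP, a variable node sends along each edge the sum of its channel
value and the messages arriving on its other edges. A check node sends
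$2\tanh^{-1}\prod_j\tanh(\mu_j/2)$, where the $\mu_j$ arrive on its
other edges. Thus a variable node multiplies weights. Since
$\tanh(x/2)=(1-w^2)/(1+w^2)$ when $x$ has weight $w$, a check node
combines weights by the operation
\begin{equation}\label{eq:box}
u\boxast w=\frac{\sqrt{u^2+w^2}}{\sqrt{1+u^2w^2}}.
\end{equation}
Being multiplication in another coordinate, $\boxast$ is commutative and
associative. Its neutral element is $0$.

\begin{definition}[Density Evolution and BP Threshold]
Density evolution (DE) describes the density $\dens{x}_\ell$ of a
variable-to-check message after $\ell$ iterations. It is the density of
the root message of a computation tree of depth $\ell$. In this tree the
degrees are drawn from $\lambda$ and $\rho$ and the channel values from
$\dens{c}$, all independently, and the initial variable-to-check
messages are $0$. BP is \emph{successful} on $\dens{c}$ if
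$\perr(\dens{x}_\ell)\to0$. For a family $\{\dens{c}_\ent\}$ that
degrades as $\ent$ increases, the \emph{BP threshold}
$\ent^{\mathrm{BP}}$ is the supremum of those $\ent$ for which BP is
successful.
\end{definition}

{\em Discussion:} Write $\dens{c}'\prec\dens{c}$ if $\dens{c}$ is
degraded with respect to $\dens{c}'$. In that case, for every $\ell$,
both $\perr(\dens{x}_\ell)$ and $\batta(\dens{x}_\ell)$ are no larger
for $\dens{c}'$ than for $\dens{c}$ \cite[Chapter~4]{RiU08}. In
particular, BP is successful on every channel below the BP threshold.

\section{The Saturated Decoder}\label{sec:Sat}
\begin{definition}[SatBP Decoder, cf.\ \cite{KRI14}]
Put $\lfloor x\rfloor_\K=\max\{-\K,\min\{x,\K\}\}$. Fix a message level
$\Kv\in(0,\infty)$ and a channel level $\Kc\in(0,\infty]$. Under SatBP,
a variable node with channel value $L$ and other incoming messages
$\mu_1,\dots,\mu_d$ sends
\[
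\lfloor\mu_0+\mu_1+\dots+\mu_d\rfloor_\Kv,
\qquad\text{where }\mu_0=\lfloor L\rfloor_\Kc.
\]
Check nodes act as under BP. We denote by $\dens{a}_\ell$ the density of
the root message of the computation tree of depth $\ell$, and call SatBP
\emph{successful} if $\perr(\dens{a}_\ell)\to0$.
\end{definition}

{\em Discussion:} The choice $\Kc=\infty$ leaves the channel untouched.
The output of a check node is no larger in magnitude than any of its
inputs, so saturating it too would change nothing. Saturation is an odd
function, so the all-zero codeword assumption remains valid.

Let $\Kp$ be the output of a check node with $d_r-1$ inputs equal to
$\Kv$. The three levels have weights
\[
\kappa=e^{-\Kv/2},\qquad \kappa_c=e^{-\Kc/2},\qquad \delta=e^{-\Kp/2},
\]
all less than $1$. From $(u\boxast w)^2\le u^2+w^2$ we get
\begin{equation}\label{eq:delta}
\delta\le\sqrt{d_r-1}\,\kappa,
\quad\text{that is,}\quad \Kp\ge\Kv-\ln(d_r-1).
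\end{equation}
On weights, saturation at $\Kv$ is the map
\[
s_\kappa(w)=\min\{\max\{w,\kappa\},1/\kappa\}.
\]
With $s_0(w)=w$, it is jointly continuous in
$(w,\kappa)\in[0,\infty)\times[0,1]$.

\section{Convergence of Saturated DE over Finitely Many Iterations}
\label{sec:finite}
If the channel is bounded, then so are the BP messages of the first
$\ell$ iterations. For large levels no saturation occurs in these
iterations, and $\dens{a}_\ell=\dens{x}_\ell$. The next lemma is the
substitute for this observation when the channel is arbitrary.

\begin{lemma}[SatBP Follows BP]\label{lem:finite}
Fix the ensemble, $\ell\ge1$ and $\eta>0$. There is a finite $\K_1$ such
that
\[
\batta(\dens{a}_\ell)\le\batta(\dens{x}_\ell)+\eta
\]
for all $\Kv,\Kc\ge\K_1$ and all BMS channels.
\end{lemma}
\begin{IEEEproof}
There are finitely many computation trees of depth $\ell$, so it
suffices to treat one. Let $w=(w_1,\dots,w_N)$ be the weights of its
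channel values before saturation. The weight of the root message is a
function $F(w;\kappa,\kappa_c)$ composed of products, $\boxast$ and
saturations. It is therefore continuous on $[0,\infty)^N\times[0,1]^2$,
and $F(w;0,0)$ is the weight computed by BP.

For each of the three operations, $\max\{1,\text{output}\}$ is at most
the product of $\max\{1,\text{input}\}$ over the inputs. For products
and saturations this is clear. At a check node it holds because a
negative outgoing LLR requires a negative incoming LLR of at least the
same magnitude. The initial messages have weight $1$, so by induction
along the tree
\[
F\le G:=\prod_{i=1}^N\max\{1,w_i\}.
\]
The $w_i$ are independent with $\E w_i^2\le1$, so $\E G^2\le2^N$.

Put $R=2^{N+1}/\eta$. The set $\{w:G\le R\}$ is compact. By uniform
continuity, $F(w;\kappa,\kappa_c)\le F(w;0,0)+\eta/2$ on this set once
$\kappa$ and $\kappa_c$ are small enough. Off this set,
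$F\le G\le G^2/R$. Hence
\[
F(w;\kappa,\kappa_c)\le F(w;0,0)+\eta/2+G^2/R
\]
for all $w$, and taking expectations proves the lemma.
\end{IEEEproof}

\section{Stability Analysis of Saturated DE}\label{sec:stab}
As observed in \cite{KRI14}, some restriction on the channel values is
unavoidable. Check messages never exceed $\Kv$, so for all $\ell\ge1$
\begin{equation}\label{eq:nec}
\perr(\dens{a}_\ell)\ge\lambda_{d_l}\prob\{\mu_0<-(d_l-1)\Kv\}.
\end{equation}
Thus SatBP cannot be successful if $\mu_0$ is unbounded below. We will
assume that
\begin{equation}\label{eq:supp}
\mu_0+(d_l-1)\Kp\ge\Kv\quad\text{almost surely}.
\end{equation}
This says exactly that the point mass at $+\Kv$ is a fixed point of DE.
For $d_l\ge3$ it follows from the assumption $|\mu_0|\le2\Kp-\Kv$ made
in \cite{KRI14}.

\begin{definition}[Excess]
The \emph{excess} after $\ell$ iterations is
$\epsilon_\ell=\batta(\dens{a}_\ell)-\kappa$.
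\end{definition}

The weight $W$ of a message with density $\dens{a}_\ell$ is at least
$\kappa$. Hence $\epsilon_\ell\ge0$, and Markov's inequality for
$W-\kappa$ gives
\begin{equation}\label{eq:markov}
\perr(\dens{a}_\ell)\le\prob\{W\ge1\}\le\frac{\epsilon_\ell}{1-\kappa}.
\end{equation}
It is therefore enough to show that $\epsilon_\ell\to0$.

\subsection{Check Node Analysis}
\begin{lemma}[Check Node Bound]\label{lem:check}
If $1\le k\le d_r-1$ and $w_1,\dots,w_k\ge\kappa$, then
\[
w_1\boxast\dots\boxast w_k\le\delta+\sum_{j=1}^k(w_j-\kappa).
\]
\end{lemma}
\begin{IEEEproof}
Increase $u$ by $t\ge0$ in \eqref{eq:box}. The numerator grows by at
most $t$, by the triangle inequality. The denominator is at least $1$
and does not decrease. Hence
\[
(u+t)\boxast w\le(u\boxast w)+t.
\]
By commutativity and associativity, raising any one of the $k$ input
weights by $t$ raises the output weight by at most $t$. If all inputs
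have weight $\kappa$, the outgoing LLR is
$2\tanh^{-1}(\tanh^k(\Kv/2))\ge\Kp$, so its weight is at most $\delta$.
Now raise the inputs from $\kappa$ to $w_1,\dots,w_k$, one at a time.
\end{IEEEproof}

\subsection{Variable Node Analysis}
\begin{lemma}[Recursion for the Excess]\label{lem:var}
If \eqref{eq:supp} holds, then for all $\ell\ge0$
\begin{equation}\label{eq:rec}
\epsilon_{\ell+1}\le
2\bigl[\lambda(\delta+\rho'(1)\epsilon_\ell)-\lambda(\delta)\bigr].
\end{equation}
\end{lemma}
\begin{IEEEproof}
Consider the tree of depth $\ell+1$ and condition on the number
$d\ge d_l-1$ of check messages entering its root. Let $U_1,\dots,U_d$ be
the upper bounds that Lemma~\ref{lem:check} gives for their weights. A
check node has $\rho'(1)$ inputs on average, so
\[
U_i\ge\delta,\qquad \E U_i=\delta+\rho'(1)\epsilon_\ell.
\]
Let $W_0$ be the weight of $\mu_0$. Then $W_0,U_1,\dots,U_d$ are
independent, and $\E W_0\le1+\batta(\dens{c})\le2$. The outgoing weight
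satisfies
\[
W\le\max\{\kappa,\;W_0U_1\cdots U_d\}.
\]
Both entries of the maximum are at least $W_0\delta^d$. For the first
this follows from \eqref{eq:supp}, which reads
$W_0\delta^{d_l-1}\le\kappa$. For the second it follows from
$U_i\ge\delta$. Since $\max\{x,y\}=x+y-\min\{x,y\}$, we obtain
\[
W-\kappa\le W_0\,(U_1\cdots U_d-\delta^d).
\]
The right side has expectation at most
$2[(\delta+\rho'(1)\epsilon_\ell)^d-\delta^d]$. Averaging over $d$ with
the probabilities $\lambda_{d+1}$ gives \eqref{eq:rec}.
\end{IEEEproof}

{\em Discussion:} The near stability analysis of
\cite[Section~V-B]{KRI14} in effect uses $\max\{x,y\}\le x+y$ at this
point. Retaining a lower bound for the minimum produces the term
$-\lambda(\delta)$, which makes the right side of \eqref{eq:rec} vanish
at $\epsilon_\ell=0$.

\subsection{Stability with Minimum Degree at Least Three}
\begin{theorem}[cf.\ {\cite[Theorem~21 and Section~VII]{KRI14}}]
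\label{thm:main}
Let $(\lambda,\rho)$ be an ensemble with $d_l\ge3$, and let BP be
successful on the BMS channel $\dens{c}$, as it is below the BP
threshold. There is a finite $\K_0$ such that SatBP is successful on
$\dens{c}$ whenever $\Kv,\Kc\ge\K_0$ and \eqref{eq:supp} holds. In
particular, for every sufficiently large $\Kv$, SatBP is successful
\begin{enumerate}[(i)]
\item without channel saturation, if the support of $\dens{c}$ is
bounded below;
\item with any channel level $\Kc\in[\K_0,\,2\Kp-\Kv]$, whatever the
support of $\dens{c}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Since $\lambda$ is convex on $[0,\infty)$, Lemma~\ref{lem:var} gives
\begin{equation}\label{eq:contract}
\epsilon_{\ell+1}\le
2\rho'(1)\,\lambda'\bigl(\delta+\rho'(1)\epsilon_\ell\bigr)\,
\epsilon_\ell.
\end{equation}
As $d_l\ge3$, we have $\lambda'(0)=0$. Choose $\eta>0$, depending only
on the ensemble, with
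\[
2\rho'(1)\,\lambda'\bigl(\eta+\rho'(1)\eta\bigr)\le\tfrac12.
\]
By \eqref{eq:BE} there is an $\ell_0\ge1$ with
$\batta(\dens{x}_{\ell_0})\le\eta/2$. By Lemma~\ref{lem:finite} and
\eqref{eq:delta} there is a $\K_0$ such that $\Kv,\Kc\ge\K_0$ implies
$\epsilon_{\ell_0}\le\batta(\dens{a}_{\ell_0})\le\eta$ and
$\delta\le\eta$. Induction using \eqref{eq:contract} now gives
$\epsilon_{\ell_0+n}\le2^{-n}\eta$ for all $n\ge0$. By
\eqref{eq:markov}, $\perr(\dens{a}_\ell)\to0$.

Finally, by \eqref{eq:delta},
\[
(d_l-1)\Kp-\Kv\ge2\Kp-\Kv\ge\Kv-2\ln(d_r-1),
\]
which tends to infinity with $\Kv$. For large $\Kv$ the interval in (ii)
is therefore nonempty, and \eqref{eq:supp} holds in both cases.
\end{IEEEproof}

{\em Discussion:} Part (i) contains Theorem~21 of \cite{KRI14}, where
the channel is bounded and the check degree is constant. By
\eqref{eq:nec}, the hypothesis in (i) cannot be weakened. Part (ii) is
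the extension to channels of infinite support.

Like that of \cite{KRI14}, the stability analysis applies to other check
node rules. Suppose that a rule multiplies signs, and that its outgoing
magnitude lies between $-\ln\sum_je^{-|\mu_j|}$ and $\min_j|\mu_j|$.
Then the outgoing weight is at most $(\sum_jw_j^2)^{1/2}$: use the lower
bound if the output is nonnegative and the upper bound otherwise. By the
triangle inequality, Lemma~\ref{lem:check} holds with
$\delta=\sqrt{d_r-1}\,\kappa$. For $\Kv>\ln(d_r-1)$ the bounds
\eqref{eq:rec} and \eqref{eq:contract} follow, with $\Kv-\ln(d_r-1)$ in
place of $\Kp$. For min-sum the outgoing weight is at most $\max_jw_j$,
and one may take $\Kp=\Kv$.

\section{Speed of Convergence}\label{sec:speed}
The rates of convergence found in \cite[Section~VI]{KRI14} for the
unmodified SatBP decoder now follow quickly.

\begin{corollary}[Rates]\label{cor:rates}
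In the setting of Theorem~\ref{thm:main}, let $\Kv,\Kc\ge\K_0$ satisfy
\eqref{eq:supp}.
\begin{enumerate}[(i)]
\item There is a constant $C$, depending only on the ensemble, with
\[
\limsup_{\ell\to\infty}\perr(\dens{a}_\ell)^{1/\ell}
\le Ce^{-(d_l-2)\Kv/2}.
\]
\item If $d_l\ge5$, all check nodes have degree $d_r$, and
$\mu_0\ge\Kv-2\Kp$ almost surely, then $\perr(\dens{a}_\ell)$ tends to
zero doubly exponentially in $\ell$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
(i) Since $\epsilon_\ell\to0$, the bounds \eqref{eq:markov} and
\eqref{eq:contract} show that the left side is at most
$2\rho'(1)\lambda'(\delta)\le2\rho'(1)\lambda'(1)\delta^{d_l-2}$. Now
apply \eqref{eq:delta}.

(ii) Let $p_\ell\ge\perr(\dens{a}_\ell)$ be the mass of $\dens{a}_\ell$
on $[-\Kv,\Kv)$. The check messages lie in $[-\Kp,\Kp]$, and they tend
to $\Kp$ in probability because $\epsilon_\ell\to0$. A variable node
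with $d\ge4$ incoming check messages sends $\Kv$ whenever their sum is
at least $2\Kp$. This happens if all of them exceed $\Kp/2$, so
$p_\ell\to0$. It also happens if at most one of them differs from $\Kp$.
Each differs from $\Kp$ with probability at most $(d_r-1)p_\ell$, so a
union bound over pairs gives
\[
p_{\ell+1}\le Ap_\ell^2,\qquad A=\tfrac12\lambda''(1)(d_r-1)^2.
\]
Once $Ap_\ell\le1/2$, we have $Ap_{\ell+n}\le2^{-2^n}$ for all $n\ge0$.
\end{IEEEproof}

{\em Discussion:} By (i), the exponent of decay can be made arbitrarily
large by increasing $\Kv$. This is the estimate that \cite{KRI14}
combines with the arguments of \cite{JiR05,LTZC05} to pass from bit
thresholds to block thresholds.

\section{Threshold of SatBP for Channel Families}\label{sec:family}
We have not shown that SatBP is monotone under degradation. Nevertheless
one choice of levels works for a whole interval of channels.

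\begin{corollary}[Threshold]
Let $d_l\ge3$, let $\{\dens{c}_\ent\}$ be a family of BMS channels
ordered by degradation, and let $\ent_0<\ent^{\mathrm{BP}}$. There is an
$\ent_1>\ent_0$ such that, for every sufficiently large $\Kv$, SatBP
with $\Kc=2\Kp-\Kv$ is successful on all $\dens{c}_\ent$ with
$\ent\le\ent_1$.
\end{corollary}
\begin{IEEEproof}
Choose $\ent_1>\ent_0$ such that BP is successful on
$\dens{c}_{\ent_1}$. In the proof of Theorem~\ref{thm:main}, the
constant $\K_0$ depends on the channel only through $\ell_0$, because
Lemma~\ref{lem:finite} is uniform in the channel. The $\ell_0$ chosen
for $\dens{c}_{\ent_1}$ also serves every
$\dens{c}_\ent\prec\dens{c}_{\ent_1}$. For large $\Kv$ we have
$\Kv,\Kc\ge\K_0$, and \eqref{eq:supp} holds for every channel by the
choice of $\Kc$.
\end{IEEEproof}

\section{Conclusions and Outlook}
We have shown that the threshold theorem of \cite{KRI14} follows from
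continuity and the scalar inequality \eqref{eq:rec}. Once the
Bhattacharyya parameter is measured from its value at the saturated
fixed point, the stability of SatBP is proved much like that of BP.

The continuity argument has one cost. The Wasserstein analysis of
\cite{KRI14} gives an explicit saturation level, linear in the number of
BP iterations to be followed, whereas Lemma~\ref{lem:finite} gives no
explicit $\K_1$. The theorem itself makes no such quantitative claim. We
have also not revisited the results of \cite{KRI14} on degree two nodes
and on modified decoders.

\subsection*{Future Directions}
Lemma~\ref{lem:var} uses the check node rule only through the bound of
Lemma~\ref{lem:check}. It would be interesting to know which quantized
decoders admit a similar bound, and whether the excess can be used to
find the smallest saturation level for a given gap to the BP threshold.

\end{document}
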